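\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\BB}{$\beta$B}
\newcommand{\delCP}{\ensuremath{\delta_{\rm CP}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{center}
{\Large\bf CP violation reach of a self-calibrated\\[2mm]
Beta Beam and Super Beam experiment}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how far systematical errors limit the search for CP violation with a Beta Beam (\BB) and a Super Beam (SPL) pointing to the MEMPHYS detector. Without external calibration, charged-current data leave the ratio of the T-conjugate appearance probabilities undetermined, even with ideal near detectors. We show that a neutral-current sample exposed to both beams removes this degeneracy. In suitably weighted near detector data all flux, cross section and efficiency normalizations cancel, and errors of arbitrary energy dependence enter only as products of a flux error and a response error. The smallest possible worst-case error on the ratio of appearance rates is determined exactly. It is 1\% for shape errors of 5\%. From published event numbers we then derive an analytic bound on the sensitivity at the measured $\theta_{13}$. For such shape errors, normal mass ordering and a residual calibration error of 0.5\%, CP violation can be established at $5\sigma$ for at least 78\% of all values of \delCP, with all signal normalizations free. The original CERN--MEMPHYS study reached this fraction at $3\sigma$, and the current ESSnuSB projection at $5\sigma$ is slightly above 70\%. Without any antineutrino running the bound is 70\%.
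\end{abstract}

\section{Introduction}

The three leptonic mixing angles are now known, and global fits prefer the normal mass ordering at almost $4\sigma$~\cite{global}. A main remaining goal of long-baseline experiments is to find out whether the phase \delCP\ violates CP. Hyper-Kamiokande and DUNE each expect a $5\sigma$ discovery for more than 60\% of its values~\cite{review}, and ESSnuSB, at the second oscillation maximum, for slightly more than 70\%~\cite{ESS}. Since $\theta_{13}$ is large, the CP asymmetry is modest and errors on the signal matter. A near detector in a conventional beam does not remove them~\cite{HMS}. If the energy dependence of the $\nu_e$ cross sections is constrained only by existing data, the significance for maximal CP violation drops by about $3\sigma$ in DUNE and $4\sigma$ in T2HK~\cite{PU}.

Campagne, Maltoni, Mezzetto and Schwetz~\cite{CMMS} studied a Beta Beam (\BB)~\cite{zucchelli} and a Super Beam (SPL) sent from CERN to the MEMPHYS water \v{C}erenkov detector. Assuming errors of 2\% on each signal, they found a $3\sigma$ sensitivity to CP violation for up to 78\% of all \delCP. They also observed that two T-conjugate beams can replace antineutrino running, and that each beam can measure the cross section needed by the other. Coloma, Huber, Kopp and Winter~\cite{CHKW} confirmed this advantage in a simulation with near detectors, where the combination was second only to a Neutrino Factory. Their analysis uses external constraints on the flux normalizations and does not include shape errors within each scattering regime.

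In this work we remove the need for external normalizations and allow shape errors of any functional form. The additional ingredient is a neutral-current (NC) sample, which responds equally to both beams and therefore transfers the calculable \BB\ spectrum to the SPL. We construct predictions of the appearance rates whose error is of second order, prove that no other prediction does better in the worst case, and turn this into a lower bound on the CP violation reach.

Several of our tools are known. NC events were proposed as a flavor-blind flux monitor for solar neutrinos~\cite{Chen}. Linear combinations of fluxes are the basis of the PRISM method~\cite{PRISM} and have been used for Beta Beams in Ref.~\cite{JM}. In statistics, estimators whose bias is a product of two errors are called doubly robust~\cite{RRZ}, related weights for an unobserved variable appear in Ref.~\cite{MGT}, and lower bounds of product form are given in Ref.~\cite{BKW}. To our knowledge the calibration of two T-conjugate beams given here, its exact error and the resulting reach are new. No simulation is performed. All numbers follow from the formulas below and the event rates of Ref.~\cite{CMMS}.

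Sec.~\ref{sec:setup} specifies the experiments and the error model, and Sec.~\ref{sec:calib} the calibration. In Sec.~\ref{sec:deg} we show that charged-current (CC) data alone are degenerate. Sec.~\ref{sec:potential} contains the exact systematics floor and the sensitivity to CP violation. Running with neutrinos only is considered in Sec.~\ref{sec:syn}, and we summarize in Sec.~\ref{sec:summary}.

\section{Experiments and analysis methods}
\label{sec:setup}

\subsection{Event rates}

We keep the far detector, beams and running times of Ref.~\cite{CMMS}: 440~kt at 130~km, a $\gamma=100$ \BB\ with $5+5$ years of $\nu+\bar\nu$ running, and the 4~MW SPL with $2+8$ years. The usual second-order expansion of the appearance probability~\cite{expansion} gives the signal in channel $i$ the form
\begin{equation}\label{eq:rate}
S_i=N_iX^2f_i\,,\qquad f_i=1+q\,(b_i\cos\delCP+c_i\sin\delCP)+q^2d_i\,,
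\end{equation}
where
\begin{equation}
X=\sqrt2\,\sin\theta_{23}\sin2\theta_{13}\,,\qquad
q=\frac{\cot\theta_{23}\cos\theta_{13}}{\sin2\theta_{13}}\;
\frac{\Delta m^2_{21}\sin2\theta_{12}}{7.24\times10^{-5}\,{\rm eV}^2}\,.
\end{equation}
The last denominator is the value of the numerator adopted in Ref.~\cite{CMMS}. That paper tabulates five signal rates per channel, for $\sin^22\theta_{13}=0,10^{-3},10^{-2}$ and $\delCP=0,\pi/2$. The coefficients in Tab.~\ref{tab:rates} reproduce all twenty numbers after rounding to integers. This rounding leaves the coefficients uncertain by a few per cent, and we take Tab.~\ref{tab:rates} as the definition of our benchmark.

\begin{table}[t]
\centering
\begin{tabular}{clrrrrr}
\hline
$i$ & channel & $N_i$ & $N_ib_i$ & $N_ic_i$ & $N_id_i$ & $B_i$\\
\hline
1 & \BB, $\nu_e\to\nu_\mu$ & 21450 & 835 & 1225 & 28 & 143\\
2 & \BB, $\bar\nu_e\to\bar\nu_\mu$ & 22700 & 930 & $-1320$ & 31 & 157\\
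3 & SPL, $\nu_\mu\to\nu_e$ & 29550 & 765 & $-2095$ & 51 & 622\\
4 & SPL, $\bar\nu_\mu\to\bar\nu_e$ & 25900 & 600 & 2000 & 57 & 640\\
\hline
\end{tabular}
\caption{Coefficients of Eq.~(\ref{eq:rate}) and backgrounds $B_i$, extracted from Tab.~2 of Ref.~\cite{CMMS}. They refer to normal ordering and $\Delta m^2_{31}=2.4\times10^{-3}$~eV$^2$.}
\label{tab:rates}
\end{table}

As true values we use $\theta_{23}=\pi/4$ and the measured $\theta_{13}$, $\theta_{12}$ and $\Delta m^2_{21}$~\cite{nufit}, which give
\begin{equation}\label{eq:true}
X^2=0.087\,,\qquad q=3.2\,.
\end{equation}
In the fit $X$ is free and $0\le q\le4.3$. This range covers the simultaneous variation of the three angles and $\Delta m^2_{21}$ over their $3\sigma$ intervals. The ordering and $\Delta m^2_{31}$ are kept fixed.

\subsection{Fluxes and detector responses}

Neutrinos and antineutrinos are calibrated separately, and we describe the neutrino case. Energies lie in an interval $[E_1,E_2]$ with $E_1>0$, and we write $[f,g]=\int f g\,dE$. Let $\psi$ and $\phi$ be the unoscillated \BB\ and SPL fluxes at the far detector. Let $s_e$ and $s_\mu$ be the responses, i.e., cross section times selection efficiency as a function of the true energy. Then
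\begin{equation}
S_{\beta\rm B}=[\psi,P_{e\mu}s_\mu]\,,\qquad S_{\rm SPL}=[\phi,P_{\mu e}s_e]\,.
\end{equation}
At a near site each beam is observed in several settings, such as different boosts, off-axis angles or pion momenta. A superscript 0 marks the nominal model, which may be wrong. We assume the following.
\begin{itemize}
\item[(A1)] The \BB\ fluxes in all settings equal the nominal ones up to one common unknown factor $\kappa$. Their shapes follow from beta decay kinematics.
\item[(A2)] The near CC detector has the responses of the far detector, and one SPL setting reproduces $\phi$ up to a known geometric factor. These idealizations are also made in Refs.~\cite{HMS,CHKW}.
\item[(A3)] One NC detector sees the same fluxes as the near CC detector. Its response $n_y(E)$ in each bin $y$ is the same for $\nu_e$ and $\nu_\mu$, after the small calculable radiative difference~\cite{Sehgal} is corrected for.
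\end{itemize}
The SPL fluxes and the functions $s_e$, $s_\mu$, $n_y$ are unknown. The NC detector need not contain water. Near samples are understood after subtraction of backgrounds and beam impurities.

\section{The near detector calibration}
\label{sec:calib}

\subsection{Calibrated appearance rates}

For each set of oscillation parameters under test we choose weights, which may be negative, such that in the nominal model
\begin{itemize}
\item[(M1)] three combinations of \BB\ settings have the fluxes $\phi^0$, $\phi^0P_{\mu e}$ and $\psi^0P_{e\mu}$;
\item[(M2)] a combination of SPL settings has the flux $\chi^0=\psi^0P_{e\mu}$;
\item[(M3)] two combinations of NC bins have the responses $m_e^0=P_{\mu e}s_e^0$ and $m_\mu^0=s_\mu^0$.
\end{itemize}
The true flux in (M2) is called $\chi$, and the true responses in (M3) are called $m_e$ and $m_\mu$. Our predictions for the far rates are
\begin{equation}\label{eq:est}
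\hat S_{\rm SPL}=[\kappa\phi^0P_{\mu e},s_e]\,\frac{[\phi,m_e]}{[\kappa\phi^0,m_e]}\,,\qquad
\hat S_{\beta\rm B}=[\chi,s_\mu]\,\frac{[\kappa\psi^0P_{e\mu},m_\mu]}{[\chi,m_\mu]}\,.
\end{equation}
Each of the six brackets is a weighted sum of near detector counts, so no unknown quantity is needed to evaluate them. The first factor measures the appearance rate with the beam of the other flavor. The NC ratio then converts from that beam to the one which actually oscillates.

\subsection{Existence of the weights}

The matching conditions can be met to any accuracy in $L^2[E_1,E_2]$ with finitely many settings and bins. Consider first fluxes proportional to $F(E/M)$, where $F$ is bounded, vanishes above 1 and is positive just below 1, and the endpoint $M$ can be tuned over $[E_1,E_2]$. This describes a \BB\ with variable boost. It also describes a pion beam with a fixed relative momentum band and adjustable momentum, which is one way to realize (M2).

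The span of these fluxes is dense if any $h\in L^2$ orthogonal to all of them vanishes. Put $E=E_1e^{x}$, $M=E_1e^{z}$, $H(x)=Eh(E)$ and $T=\ln(E_2/E_1)$. Orthogonality reads
\begin{equation}
\int_0^z H(x)\,F\big(e^{-(z-x)}\big)\,dx=0\qquad\text{for }0\le z\le T\,.
\end{equation}
Titchmarsh's theorem~\cite{Titchmarsh} states that if the convolution of two integrable functions vanishes on $[0,T]$, they vanish almost everywhere on intervals $[0,T_1]$ and $[0,T_2]$ with $T_1+T_2\ge T$. For the second factor $T_2=0$, and hence $h=0$.

For (M3) take as nominal model elastic scattering with measured recoil energy $y$. Its response $n^0(y,E)$ is supported on $E\ge E_*(y)$ with $E_*'>0$, and we require it to be continuously differentiable there and nonzero at $E=E_*(y)$. If $h$ is orthogonal to all recoil bins, then $\int_{E_*(y)}^{E_2}n^0h\,dE=0$ for all $y$. Differentiating in $y$ gives $|h(E)|\le C\int_E^{E_2}|h|\,dE'$ almost everywhere, and Gronwall's inequality implies $h=0$.

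By the Cauchy--Schwarz inequality a residual mismatch changes the brackets in Eq.~(\ref{eq:est}) by terms proportional to its $L^2$ norm. In Sec.~\ref{sec:floor} we take the matching to be exact. In the sensitivity calculation we allow for an additional independent error $\epsilon$ on each calibrated rate. It represents the mismatch, the near detector statistics, the background subtraction and deviations from (A1)--(A3).

\section{Degeneracies}
\label{sec:deg}

Suppose that no NC data are used. For any positive function $\lambda(E)$ consider the replacement
\begin{equation}\label{eq:gauge}
\phi\to\lambda\phi\quad\text{in all SPL settings}\,,\qquad s_\mu\to s_\mu/\lambda\quad\text{in all bins}\,.
\end{equation}
The near CC rates and the far survival rates contain only the products $\phi s_\mu$ and $\psi s_e$, and are unchanged. In the appearance spectra the replacement has the same effect as
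\begin{equation}
P_{\mu e}\to\lambda P_{\mu e}\,,\qquad P_{e\mu}\to P_{e\mu}/\lambda\,.
\end{equation}
Hence CC data do not determine the ratio $P_{e\mu}/P_{\mu e}$, even if the \BB\ flux is known exactly. Already a constant $\lambda$ shifts the ratio of the appearance rates by an arbitrary factor, independently for neutrinos and antineutrinos.

For a symmetric matter profile $P_{\alpha\beta}(-\delCP)=P_{\beta\alpha}(\delCP)$. If both appearance probabilities are nonzero we may choose $\lambda=P_{\mu e}(\delCP)/P_{e\mu}(\delCP)$. The transformed model with phase $-\delCP$ then gives exactly the CC spectra of the original model with phase \delCP, so the sign of $\sin\delCP$ cannot be measured.

This extends the single-beam argument of Ref.~\cite{HMS} to two beams. The mutual cross section measurement proposed in Ref.~\cite{CMMS} therefore relies on outside knowledge of the SPL flux or of $s_\mu$. The NC rate breaks the degeneracy because it is not invariant under Eq.~(\ref{eq:gauge}).

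\section{Physics potential}
\label{sec:potential}

\subsection{The systematics floor}
\label{sec:floor}

For each appearance channel let $\av{\cdot}$ be the average over the nominal distribution of true energies of its signal events. We define the error functions
\begin{equation}
(u,v,w)=\left(\frac{\phi}{\phi^0},\frac{s_e}{s_e^0},\frac{m_e}{m_e^0}\right)\ \text{for SPL}\,,\qquad
(u,v,w)=\left(\frac{\chi}{\chi^0},\frac{s_\mu}{s_\mu^0},\frac{m_\mu}{m_\mu^0}\right)\ \text{for \BB}\,.
\end{equation}
We admit all models in which these numerators vanish wherever the denominators do, the means $\av u,\av v,\av w$ are positive, and
\begin{equation}\label{eq:class}
\frac{\av{u^2}}{\av u^2}\le1+\rho_u^2\,,\qquad
\frac{\av{v^2}}{\av v^2}\le1+\rho_v^2\,,\qquad
\frac{\av{w^2}}{\av w^2}\le1+\rho_w^2\,,
\end{equation}
with given $\rho_u,\rho_v,\rho_w<1$. Thus the normalizations are free, and only the rms variation of each error across the spectrum is bounded. Nuclear effects and energy migration are included through their effect on $v$ and $w$.

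Let $R=\ln(S_{\beta\rm B}/S_{\rm SPL})$. By calibration data we mean the expected counts in any finite set of near samples containing those of Eq.~(\ref{eq:est}), together with any finite set of far survival and NC samples. Our main result is the following.

\medskip\noindent
{\it For given oscillation parameters, the smallest worst-case error with which $R$ can be predicted from the calibration data is exactly $2\eta$, where
\begin{equation}\label{eq:eta}
\eta=\artanh(\rho_u\rho_v)+\artanh(\rho_u\rho_w)\,.
\end{equation}
It is attained by
\begin{equation}\label{eq:Rhat}
\hat R=\ln\frac{\hat S_{\beta\rm B}}{\hat S_{\rm SPL}}-\ln\frac{1-\rho_u^2\rho_v^2}{1-\rho_u^2\rho_w^2}\,.
\end{equation}}

We first bound the error of $\hat R$. Let $S^0$ be the nominal signal of the channel considered. For the SPL, the three brackets of Eq.~(\ref{eq:est}) equal $\kappa S^0\av v$, $S^0\av{uw}$ and $\kappa S^0\av w$, while the true signal is $S^0\av{uv}$. For the \BB\ they equal $S^0\av{uv}$, $\kappa S^0\av w$ and $S^0\av{uw}$, while the true signal is $\kappa S^0\av v$. With $C_{uv}=\av{uv}/(\av u\av v)-1$, and $C_{uw}$ defined likewise, we obtain the exact relations
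\begin{equation}\label{eq:Q}
\frac{\hat S_{\rm SPL}}{S_{\rm SPL}}=\frac{1+C_{uw}}{1+C_{uv}}\,,\qquad
\frac{\hat S_{\beta\rm B}}{S_{\beta\rm B}}=\frac{1+C_{uv}}{1+C_{uw}}\,,
\end{equation}
each evaluated with the functions of its own channel. All normalizations have cancelled. A prediction is exact if either the flux shape or the two response shapes are correct.

The $C$'s are normalized covariances, so Cauchy--Schwarz gives $|C_{uv}|\le\rho_u\rho_v$ and $|C_{uw}|\le\rho_u\rho_w$. It follows that
\begin{equation}
2\ln\frac{1-\rho_u\rho_v}{1+\rho_u\rho_w}\;\le\;
\ln\frac{\hat S_{\beta\rm B}}{\hat S_{\rm SPL}}-R\;\le\;
2\ln\frac{1+\rho_u\rho_v}{1-\rho_u\rho_w}\,.
\end{equation}
This interval has half-width $2\eta$, and its center is the constant subtracted in Eq.~(\ref{eq:Rhat}). Hence $|\hat R-R|\le2\eta$.

For the converse we use the Hobby--Rice theorem~\cite{HR}: for finitely many integrable functions on an interval there is a step function $r$ with values $\pm1$ which is orthogonal to all of them. We apply it to the nominal energy integrands of all calibration samples and all appearance bins. In particular $\av r=0$ in both channels. Now define two models, labeled $\pm$, by multiplying the nominal quantities in all settings and bins as follows:
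\begin{equation}
\begin{aligned}
\phi&=g_\pm(1\pm\rho_ur)\,\phi^0\,, & \psi&=\psi^0\,, & n_y&=(1-\rho_wr)\,n_y^0\,,\\
s_\mu&=g'_\pm(1+\rho_vr)\,s_\mu^0\,, & s_e&=(1+\rho_vr)\,s_e^0\,,
\end{aligned}
\end{equation}
with $g_\pm=1/(1\mp\rho_u\rho_w)$ and $g'_\pm=(1\mp\rho_u\rho_w)/(1\pm\rho_u\rho_v)$. Both models satisfy Eq.~(\ref{eq:class}).

Terms linear in $r$ integrate to zero, and $r^2=1$. The $e$-like and NC counts of the \BB\ therefore keep their nominal values. The NC counts of the SPL are multiplied by $g_\pm(1\mp\rho_u\rho_w)=1$, and its $\mu$-like counts by $g_\pm g'_\pm(1\pm\rho_u\rho_v)=1$. So the two models have identical calibration data. However, every \BB\ appearance bin is multiplied by $g'_\pm$, and every SPL appearance bin by $g_\pm(1\pm\rho_u\rho_v)=1/g'_\pm$. The two values of $R$ differ by $2\ln(g'_-/g'_+)=4\eta$, and any prediction misses one of them by at least $2\eta$. This completes the proof.

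From now on we set $\rho_u=\rho_v=\rho_w=\rho$, for which the constant in Eq.~(\ref{eq:Rhat}) vanishes. For $\rho=5\%$ the floor is $2\eta=0.010$, while the CP-odd part of $R$ is about $0.4\sin\delCP$. Note that the extremal $r$ may oscillate rapidly. A lower floor is possible only with additional input, such as smoothness of the errors.

\subsection{Sensitivity to CP violation}
\label{sec:CPV}

We follow the standard procedure. The data are the expected counts of the nominal model, $O_i=S_i+B_i$, and they are fitted with $\delCP=0$ or $\pi$ using
\begin{equation}\label{eq:chi2}
\begin{gathered}
\chi^2=\sum_i\tau_i^2\,,\qquad
\tau_i^2=2\Big(T_i-O_i+O_i\ln\frac{O_i}{T_i}\Big)+\xi_i^2+\zeta_i^2\,,\\
T_i=S_i^{\rm fit}e^{\epsilon\zeta_i}+B_i(1+\sigma_b\xi_i)\,.
\end{gathered}
\end{equation}
Here $S_i^{\rm fit}$ may come from any model which obeys Eq.~(\ref{eq:class}) and reproduces the calibration data. No penalty is charged for this freedom. CP violation is established at $n\sigma$ if every such fit has $\chi^2>n^2$. By the log-sum inequality, dividing the samples into energy bins can only increase $\chi^2$, so a bound from total rates is conservative. Our default values are $\rho=5\%$, $\epsilon=0.5\%$ and, as in Ref.~\cite{CMMS}, $\sigma_b=2\%$. For these values we shall show:

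\medskip\noindent
{\it CP violation is established at $5\sigma$ for $21^\circ\le\delCP\le161^\circ$ and for $199^\circ\le\delCP\le340^\circ$, i.e., for more than 78\% of all values of \delCP.}

\medskip
We combine the neutrino and antineutrino ratios into
\begin{equation}
Z=\sum_ik_i\ln\frac{S_i}{N_i}=4\ln\frac{f_1}{f_3}+3\ln\frac{f_4}{f_2}\,,\qquad k=(4,-3,-4,3)\,.
\end{equation}
The factor $X^2$ drops out, the $\sin\delCP$ terms add up, and the $\cos\delCP$ terms almost cancel.

Let us first find the range of $Z$ for CP conservation. With $t=q\cos\delCP$ and $|t|\le4.3$, the expansion of the logarithms gives
\begin{equation}
Z=10^{-3}\left(-1.252\,t+0.846\,t^2-0.0105\,t^3-0.0019\,t^4\right)+{\cal R}\,.
\end{equation}
Since $b_i^2<4d_i$, both roots of $f_i(t)$ have modulus $d_i^{-1/2}$. The term of order $m$ in $\ln f_i$ is therefore at most $2y_i^m/m$ in size, with $y_i=4.3\sqrt{d_i}$, and $|{\cal R}|\le\sum_i2|k_i|y_i^5/[5(1-y_i)]<0.0012$. The polynomial lies between $-0.0006$ and $0.0213$, so the nominal $Z$ is in $[-0.002,\,0.023]$. By Sec.~\ref{sec:floor} each of the two log-ratios in the fit can differ from its nominal value by at most $2\eta$. Hence every CP-conserving fit has
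\begin{equation}\label{eq:null}
-0.002-14\eta\;\le\;Z^{\rm fit}\;\le\;0.023+14\eta\,.
\end{equation}
We call $G(\delCP)$ the distance of the true $Z$ from this interval.

Next we bound how far a fit with $\chi^2\le n^2$ can move $Z$. Define
\begin{equation}
\sigma_i^2=\frac{O_i+\sigma_b^2B_i^2}{S_i^2}+\epsilon^2\,.
\end{equation}
Dropping the index, let $p^2$ be the Poisson term in $\tau^2$. One has $p^2\ge O\ln^2(T/O)$ for $T\ge O$, and $p^2\ge(O-T)^2/O$ for $T\le O$. Thus $O-p\sqrt O\le T\le Oe^{p/\sqrt O}$. Put $a=(p\sqrt O+\sigma_bB|\xi|)/S$. Convexity gives $(O/S)(e^x-1)\le e^{xO/S}-1$, and we find $1-a\le S^{\rm fit}e^{\epsilon\zeta}/S\le e^a$. Since $a+\epsilon|\zeta|\le\sigma\tau$ by Cauchy--Schwarz,
\begin{equation}\label{eq:pois}
\ln(1-\sigma_i\tau_i)\le\ln\frac{S_i^{\rm fit}}{S_i}\le\sigma_i\tau_i\,.
\end{equation}
For $Z>0$ the fit has to lower $Z$, which it can do by decreasing channels 1 and 4 and increasing channels 2 and 3. For $Z<0$ the roles are exchanged. Set $\omega_i=-\ln(1-n\sigma_i)$ for the two decreasing channels and $\omega_i=n\sigma_i$ for the others. By Eq.~(\ref{eq:pois}) and convexity, channel $i$ moves $Z$ in the required direction by at most $|k_i|\omega_i\tau_i/n$. The total shift is then at most
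\begin{equation}
W=\Big(\sum_ik_i^2\omega_i^2\Big)^{1/2},
\end{equation}
and $G>W$ implies $\chi^2>n^2$.

\begin{table}[t]
\centering
\begin{tabular}{rccrcc}
\hline
\delCP & $S_1,S_2,S_3,S_4$ & $\sigma_1,\sigma_2,\sigma_3,\sigma_4$ [\%] & $Z$ & $G$ & $W$\\
\hline
$21^\circ$ & 2230, 2113, 2606, 2660 & 2.24, 2.31, 2.29, 2.27 & 0.954 & 0.861 & 0.829\\
$161^\circ$ & 1782, 1638, 2225, 2327 & 2.52, 2.64, 2.51, 2.46 & 1.052 & 0.959 & 0.924\\
$199^\circ$ & 1560, 1877, 2605, 1965 & 2.70, 2.46, 2.29, 2.72 & $-1.028$ & 0.956 & 0.922\\
$340^\circ$ & 1993, 2372, 3016, 2271 & 2.38, 2.18, 2.10, 2.49 & $-0.902$ & 0.830 & 0.827\\
\hline
\end{tabular}
\caption{The condition $G>W$ at the ends of the two discovery intervals, for $n=5$ and the default errors ($14\eta=0.070$).}
\label{tab:ends}
\end{table}

Tab.~\ref{tab:ends} shows that $G>W$ at the four end points, and it remains to treat the values in between. For all \delCP\ one has $0.76\le f_i\le1.29$ and $|f_i'/f_i|\le0.34$, where the prime denotes $d/d\delCP$. The default errors then give $\sigma_i\le0.030$ and $W\le1.15$. For later use we allow $\sigma_i\le0.036$, for which $W\le1.41$. Since $|d\ln\sigma_i/d\ln S_i|\le1$ and $d\ln\omega_i/d\ln\sigma_i\le1.11$, we get $|W'|\le0.38\,W<0.54$.

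For $|\cos\delCP|\ge1/\sqrt2$ we use
\begin{equation}
Z'=\cos\delCP\sum_i\frac{qk_ic_i}{f_i}-\sin\delCP\sum_i\frac{qk_ib_i}{f_i}\,.
\end{equation}
All terms of the first sum are positive, and the sum exceeds 2.27. The second sum is smaller than 0.40 in modulus. So $Z'$ has the sign of $\cos\delCP$ and $|Z'|>1.3>|W'|$. Hence $G-W$ grows as one moves inwards from each end point, until $|\sin\delCP|=1/\sqrt2$.

For $|\sin\delCP|\ge1/\sqrt2$ the differences $f_1-f_3$ and $f_4-f_2$ have the sign of $\sin\delCP$ and exceed 0.255 in modulus, while $f_1+f_3$ and $f_2+f_4$ are below 2.26. From $|\ln(x/y)|\ge2|x-y|/(x+y)$ we obtain $|Z|>1.57$, which is larger than $W+14\eta+0.023$. This proves the statement.

\subsection{Impact of the assumptions}

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
level & $\rho$ & $\epsilon$ & $\sigma_b$ & discovery intervals [degrees] & fraction\\
\hline
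$5\sigma$ & 5\% & 0.5\% & 2\% & $[21,161]$, $[199,340]$ & $>78\%$\\
$3\sigma$ & 5\% & 0.5\% & 2\% & $[13,168]$, $[192,347]$ & $>86\%$\\
$5\sigma$ & 5\% & 0.5\% & 5\% & $[22,160]$, $[200,338]$ & $>76\%$\\
$5\sigma$ & 5\% & 1\% & 2\% & $[22,160]$, $[200,338]$ & $>76\%$\\
$5\sigma$ & 5\% & 2\% & 2\% & $[27,156]$, $[204,333]$ & $>71\%$\\
$5\sigma$ & 10\% & 0.5\% & 2\% & $[26,157]$, $[203,334]$ & $>72\%$\\
\hline
\end{tabular}
\caption{Lower bounds on the fraction of \delCP\ values for which CP violation is established. Flux and response normalizations are free in all cases.}
\label{tab:reach}
\end{table}

Tab.~\ref{tab:reach} gives the reach for other errors. Each row follows by evaluating $G>W$ at its four end points. The interpolation argument is unchanged, because in every row $\sigma_i\le0.036$ and $W+14\eta+0.023<1.57$.

The fraction of 78\% was obtained in Ref.~\cite{CMMS} at $3\sigma$, for the \BB\ alone and at the most favorable value $\sin^22\theta_{13}\simeq10^{-2}$. Here it holds at $5\sigma$ for the two beams together, at the measured $\theta_{13}$ and with free signal normalizations. It also exceeds the $5\sigma$ projection of ESSnuSB, which assumes 540~kt, 5~MW, ten years and normalization errors of 5\%~\cite{ESS}. This is a comparison of different facilities, and part of the gain comes from having two beams. We make no claim relative to a Neutrino Factory.

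Let us stress what has not been derived. The floor in Eq.~(\ref{eq:eta}) is exact under (A1)--(A3) and (M1)--(M3), but $\rho$ and $\epsilon$ are inputs. An error of 0.5\% corresponds to $4\times10^4$ effective events. For orientation, the SPL rate quoted in Ref.~\cite{CMMS} amounts to $1.7\times10^6$ CC events per kt and year at 1~km. The NC and \BB\ rates are lower, and negative weights amplify both statistical and shape errors. Whether a given near site achieves our default values has to be decided by a design study. Furthermore, the rates are extrapolated in $\theta_{13}$ by Eq.~(\ref{eq:rate}), the small dependence of the backgrounds on the oscillation parameters is neglected, and the mass ordering is taken as known.\footnote{Fixing $\Delta m^2_{31}$ is a mild restriction. In vacuum the logarithmic derivative of the leading term of $S_i$ with respect to $\Delta m^2_{31}$ is $b_i/0.030$. The corresponding change of $Z$ is proportional to $\sum_ik_ib_i=-0.00125$, and is about 0.0004 for a shift of 1\%.}

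\section{Synergy of the two beams without antineutrinos}
\label{sec:syn}

The calibration acts within one polarity, so it also applies to the neutrino-only strategy of Ref.~\cite{CMMS}. Suppose that both beams run with neutrinos for ten years. Then $N_1$ and $B_1$ are multiplied by 2, and $N_3$ and $B_3$ by 5. We repeat Sec.~\ref{sec:CPV} with $k=(1,0,-1,0)$ and the default errors.

For CP conservation the derivative of $f_1/f_3$ with respect to $t$ has the sign of $0.0130-0.00084\,t-0.000033\,t^2$, which is positive for $|t|\le4.3$. Evaluating at $t=\pm4.3$, Eq.~(\ref{eq:null}) is replaced by
\begin{equation}
-0.072-2\eta\le Z^{\rm fit}\le0.042+2\eta\,.
\end{equation}
At $\delCP=20^\circ,151^\circ,200^\circ,324^\circ$ one finds, for $n=5$,
\begin{equation}
G=0.107,\ 0.121,\ 0.117,\ 0.109\,,\qquad W=0.104,\ 0.115,\ 0.115,\ 0.105\,.
\end{equation}
Everywhere $W\le0.131$ and $|W'|\le0.05$. For $|\cos\delCP|\ge1/\sqrt2$ one has $|Z'|>0.15$, and otherwise $|Z|>0.225>W+0.072+2\eta$. CP violation is therefore established at $5\sigma$ on $[20^\circ,151^\circ]$ and $[200^\circ,324^\circ]$, which is more than 70\% of all values of \delCP. The bound is weaker than with four channels because the $\cos\delCP$ terms no longer cancel. On the other hand, neither an antineutrino beam nor an antineutrino calibration is needed.

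\section{Summary}
\label{sec:summary}

We have shown that two T-conjugate beams calibrate each other once a common NC sample is added. Without it, and without external input, the ratio of the appearance probabilities is undetermined. With it, the predictions of Eq.~(\ref{eq:est}) are free of all normalization errors, and shape errors enter only through the covariances in Eq.~(\ref{eq:Q}). The worst-case error on the logarithm of the rate ratio is $2\artanh(\rho_u\rho_v)+2\artanh(\rho_u\rho_w)$, and no other use of the calibration data can reduce it.

For the CERN--MEMPHYS event rates at the measured $\theta_{13}$ and normal ordering, this yields a $5\sigma$ discovery of CP violation for more than 78\% of all \delCP, and for more than 70\% with neutrinos only. These bounds use total rates and allow for arbitrary shape errors of 5\% rms. They assume a residual calibration error of 0.5\%, and the four-channel bound stays above 71\% if this error is as large as 2\%. The next step is a simulation of the near site which determines the accuracy that can be reached in practice.

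\end{document}
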